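\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Low moments in a model problem for multiplicative chaos]
{A short proof of the low moment bounds in a model problem for multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soundararajan and Zaman found the order of magnitude of the low moments in a
Gaussian model for sums of random multiplicative functions. We give a short,
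self-contained proof of both their upper and their lower bound, with full
uniformity in the exponent. A different splitting of the Gaussians into scales
turns several estimates into identities. For the lower bound, a martingale
variance inequality removes the need to follow two correlated random walks
below a barrier. The ballot estimate, which the original proof quotes, is
proved here by optional stopping.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the main theorem of Soundararajan and Zaman
\cite{SZ}. We first recall their model and the arithmetic behind it, and then
explain what is different in our argument and what is borrowed.

Call a complex Gaussian \emph{standard} if its density is $\pi^{-1}e^{-|z|^2}$.
Take independent standard complex Gaussians $X(1),X(2),\ldots$, and expand
\begin{equation}\label{1.1}
F(z)=\exp\Big(\sum_{k\ge1}\frac{X(k)}{\sqrt k}z^k\Big)=\sum_{m\ge0}A(m)z^m .
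\end{equation}
The theorem, stated as Theorem \ref{main} below, gives the size of
$\E[|A(N)|^{2q}]$ for all $0\le q\le1$. Its best known consequence is a gap
between the first two moments.

\begin{corollary}[Soundararajan and Zaman]\label{cor}
For $N\ge2$ one has $\E[|A(N)|^2]=1$, whereas
$\E[|A(N)|]\asymp(\log N)^{-1/4}$.
\end{corollary}

The model imitates the partial sums of a Steinhaus random multiplicative
function $f$. Here $F$ stands for the Euler product, and $A(N)$ for
$x^{-1/2}\sum_{n\le x}f(n)$ with $N=\log x$. Harper \cite{Harper} determined
the low moments of these sums, settling a conjecture of Helson, and \cite{SZ}
adapts his method. Both papers compare the desired moment with the $q$-th moment
of a mean square of the generating function. They estimate the latter by a change
of measure and a ballot theorem for a random walk below a logarithmic barrier.
We keep this outline and make four changes.

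First, instead of sorting the $X(k)$ into blocks by the size of $k$, we share
the variance of each $X(k)$ among all scales. The random walks then have
identically distributed steps, and a conditional second moment of $A(N)$ can be
computed exactly (Proposition \ref{cond}). No counting of partitions is needed.
Second, with this splitting the triangle inequality controls the generating
function on a whole circle. This replaces the discretization in
\cite[\S6]{SZ}. Third, and most importantly, the two-point barrier estimate of
\cite[\S\S11--12]{SZ} disappears. We bound a variance by martingale differences
and Gebelein's inequality \cite{Gebelein}, after which only a single walk has to
be considered (Proposition \ref{var}). Fourth, the upper and lower ballot bounds,
which \cite{SZ} imports from \cite{Harper}, are obtained from the real and
imaginary parts of one identity (Lemma \ref{ballot}). These shortcuts rely on
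the variables being exactly Gaussian, and we do not claim a new proof of
Harper's arithmetic theorem.

\medskip

We end the introduction with other work on the problem and the sources of our
tools. Najnudel, Paquette and Simm \cite{NPS} obtained the upper bound
independently of \cite{SZ}, and Gu and Zhang \cite{GZ} treated non-Gaussian
$X(k)$. For multiplicative functions, Gorodetsky and Wong \cite{GW} deduced the
upper bound quickly from known results on critical chaos, without uniformity as
$q\to1$, and Hamdan \cite{Hamdan} proved the uniform upper bound by studying level
sets. Verreault and Xu \cite{VX} have a short argument, without a rate, showing
that the normalized mean square in the Gaussian model tends to zero in
probability. These last three arguments concern upper bounds only.

Conditioning just once in the upper bound is an idea of Harper
\cite{HarperChar}, also used in \cite{GW,Hamdan}. The truncated second moment
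method for the lower bound follows \cite{Harper,SZ}, and goes back in the chaos
literature to work such as \cite{DRSV,Berestycki}. Sections \ref{sec:lower} and
\ref{sec:gauss} are a light variation on \cite[\S\S8--9]{SZ}. Writing a
log-correlated field as a sum of independent smooth fields, and studying the
resulting truncated martingales, is standard; see \cite{DRSV,Lacoin}. A
continuous-time relative of Proposition \ref{var}, in which Young's inequality is
applied to a martingale stopped at a barrier, appears in Guo
\cite[\S5.1]{Guo}. For martingale methods in first passage problems with moving
boundaries, and far more general results than Lemma \ref{ballot}, see Novikov
\cite{Novikov} and Denisov, Sakhanenko and Wachtel \cite{DSW}.

\section{Preliminaries}

Here we state the theorem, split $F$ into scales, and prove the ballot
estimate. All constants implied by $\ll$, $\gg$ and $\asymp$ are absolute.

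\begin{theorem}[Soundararajan and Zaman]\label{main}
For all integers $N\ge1$ and all $0\le q\le1$,
\[
\E\big[|A(N)|^{2q}\big]\asymp\big(1+(1-q)\sqrt{\log N}\big)^{-q}.
\]
\end{theorem}

Throughout we write
\[
\epsilon=1-q,\qquad \Psi(t)=(1+\epsilon\sqrt t)^{-q}\quad(t\ge0).
\]
The function $\Psi$ is non-increasing, and $\Psi(t)\le2\Psi(2t+1)$.

Put $x_j=1-e^{-j}$ for $j\ge0$, and let $X_j(k)$, for $j,k\ge1$, be independent
standard complex Gaussians. Since $\sum_{j\ge1}(x_j^k-x_{j-1}^k)=1$, we may take
the variables in \eqref{1.1} to be
\[
X(k)=\sum_{j\ge1}\big(x_j^k-x_{j-1}^k\big)^{1/2}X_j(k).
\]
Let $\E_n$ denote conditional expectation given all $X_j(k)$ with $j\le n$, and
define
\[
G_j(z)=\sum_{k\ge1}\Big(\frac{x_j^k-x_{j-1}^k}{k}\Big)^{1/2}X_j(k)z^k,
\qquad
F_n(z)=\exp\Big(\sum_{j=1}^nG_j(z)\Big)=\sum_{m\ge0}A_n(m)z^m .
\]
Almost surely each of these series has radius of convergence greater than $1$.
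Comparing the variances of the coefficients of their logarithms, we see that
$F_n(z)$ and $F(\sqrt{x_n}\,z)$ have the same law. That is,
\begin{equation}\label{law}
\big(A_n(m)\big)_{m\ge0}\quad\text{has the law of}\quad
\big(x_n^{m/2}A(m)\big)_{m\ge0}.
\end{equation}

For real $\theta$ put
\[
S_n(\theta)=\log|F_n(e^{2\pi i\theta})|^2-2n,\qquad
\mu_n(\theta)=e^{-n}|F_n(e^{2\pi i\theta})|^2=e^{n+S_n(\theta)}.
\]
We shall compare $|A(N)|^2$ with the mean square
\begin{equation}\label{Z}
Z_n=\int_0^1\mu_n(\theta)\,d\theta=e^{-n}\sum_{m\ge0}|A_n(m)|^2 .
\end{equation}
Because
\[
\sum_{k\ge1}\frac{x_j^k-x_{j-1}^k}{k}=\log\frac{1-x_{j-1}}{1-x_j}=1,
\]
each $G_j(e^{2\pi i\theta})$ is a standard complex Gaussian. So for fixed $\theta$
the sequence $S_j(\theta)$ is a random walk whose steps
$2\operatorname{Re}G_j(e^{2\pi i\theta})-2$ are Gaussian with mean $-2$ and
variance $2$. Let $W_j$ be a random walk from $W_0=0$ with independent Gaussian
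steps of mean $0$ and variance $2$. Applying
$e^{1+y}e^{-(y+2)^2/4}=e^{-y^2/4}$ to the density of each step gives, for
measurable $\phi\ge0$,
\begin{equation}\label{tilt}
\E\big[\mu_n(\theta)\,\phi(S_1(\theta),\ldots,S_n(\theta))\big]
=\E\big[\phi(W_1,\ldots,W_n)\big].
\end{equation}
In particular $\E[\mu_n(\theta)]=\E[Z_n]=1$.

\begin{lemma}\label{ballot}
For $n\ge0$, $a\ge0$ and $|c|\le4$, let $P_n(a,c)$ be the probability that
$W_j\le a+c\log j$ for all $1\le j\le n$. Then
\[
P_n(a,c)\ll\frac{1+a}{\sqrt{n+1}}.
\]
Moreover, there is an absolute constant $a_0\ge1$ such that
$P_n(a,c)\gg\min(1,a/\sqrt n)$ whenever $a\ge a_0$ and $n\ge1$.
\end{lemma}

\begin{proof}
We may suppose that $n\ge1$ and, by monotonicity, that $a\ge1$. Let
$\tau\le\infty$ be the first $j\ge1$ with $W_j>a+c\log j$, so that
$P_n(a,c)=\P[\tau>n]$. Put
\[
T=\min(\tau,n),\qquad
\omega=\log\sum_{j\ge1}\frac{e^{|W_j-W_{j-1}|}}{j^2},\qquad
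\Delta=\omega+6\log T .
\]
Then $\omega\ge0$, and $\E[\omega]\ll1$ by Jensen's inequality. Since
$W_{T-1}\le a+4\log T$ and $|W_T-W_{T-1}|\le\omega+2\log T$, we have
\begin{equation}\label{over}
W_T\le a+\Delta\ \text{ always},\qquad
W_T\ge a-\Delta\ \text{ if }\tau\le n .
\end{equation}
Both $W_j$ and $\exp(j/n-iW_j/\sqrt n)$ are martingales. Stopping them at the
bounded time $T$ gives $\E[W_T]=0$ and
\begin{equation}\label{wald}
\E\big[e^{T/n}e^{-iW_T/\sqrt n}\big]=1 .
\end{equation}
The former shows that $\E[|W_T|]=2\E[\max(W_T,0)]\le2(a+\E[\Delta])$. Taking real
parts in \eqref{wald}, and using $1-\cos y\le|y|$, we find
\begin{equation}\label{real}
\P[\tau>n]\le\E\big[e^{T/n}-1\big]
=\E\Big[e^{T/n}\Big(1-\cos\frac{W_T}{\sqrt n}\Big)\Big]
\le\frac{2e\,(a+\E[\Delta])}{\sqrt n}.
\end{equation}
The trivial bound $\E[\Delta]\ll\log(2n)$ now yields $\P[\tau>n]\ll an^{-1/3}$
for every $n\ge1$, whence $\E[\tau^{1/4}]\ll a$. By Jensen's inequality
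$\E[\log\tau]\le4\log\E[\tau^{1/4}]$, so in fact
\[
\E[\Delta]\ll\log(2a).
\]
Returning to \eqref{real}, we obtain the upper bound.

Next multiply \eqref{wald} by $e^{ia/\sqrt n}$ and take imaginary parts. By
\eqref{over},
\[
\sin\frac a{\sqrt n}=\E\Big[e^{T/n}\sin\frac{a-W_T}{\sqrt n}\Big]
\le e\,\P[\tau>n]+\frac{e\,\E[\Delta]}{\sqrt n}.
\]
Choose $a_0$ so that $e\,\E[\Delta]\le a/4$ for $a\ge a_0$. If $n\ge a^2$ the left
side is at least $a/(2\sqrt n)$, and so $\P[\tau>n]\gg a/\sqrt n$. If $n<a^2$ then
$\P[\tau>n]\ge\P[\tau>\lceil a^2\rceil]\gg1$.
\end{proof}

The upper bound in Theorem \ref{main} occupies Sections
\ref{sec:upper}--\ref{sec:Zupper}, and the lower bound Sections
\ref{sec:lower}--\ref{sec:var}.

\bigskip
\begin{center}
{\bf Part I: The upper bound}
\end{center}

\section{Reducing the upper bound to two propositions}\label{sec:upper}

\begin{proposition}\label{cond}
For all integers $m,n\ge0$,
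\[
\E_n\big[|A(m)|^2\big]=|A_n(m)|^2+e^{-n}\sum_{\ell<m}|A_n(\ell)|^2
\le|A_n(m)|^2+Z_n .
\]
\end{proposition}

As $F_0=1$, the case $n=0$ says that $\E[|A(m)|^2]=1$, which is the first claim
of Corollary \ref{cor}. By \eqref{law} it follows that
\begin{equation}\label{second}
\E\big[|A_n(m)|^2\big]=x_n^m .
\end{equation}

\begin{proposition}\label{Zupper}
For $n\ge1$ and $0\le q\le1$ we have $\E[Z_n^q]\ll\Psi(n)$.
\end{proposition}

It costs nothing to prove the upper bound for averages, and Part II will use this
form. Let $M\ge1$ be an integer and let $U=\sum_{m\ge M}w_m|A(m)|^2$, where the
weights $w_m\ge0$ are deterministic and sum to $1$. Proposition \ref{cond} gives
\[
\E_n[U]\le Z_n+\sum_{m\ge M}w_m|A_n(m)|^2 ,
\]
and by \eqref{second} the last sum has mean at most $x_n^M\le\exp(-Me^{-n})$. Take
$n=1+\lfloor\frac12\log M\rfloor$. Since $y\mapsto y^q$ is concave and
subadditive, Proposition \ref{Zupper} shows that
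\begin{equation}\label{avg}
\E[U^q]\le\E\big[(\E_n[U])^q\big]
\le\E[Z_n^q]+\exp\big(-q\sqrt M/e\big)\ll\Psi(\log M).
\end{equation}
With $M=N$ and $U=|A(N)|^2$, this is the upper bound in Theorem \ref{main}.

\section{Proof of Proposition \ref{cond}}

Write $F(z)/F_n(z)=\sum_{m\ge0}b(m)z^m$. This series is independent of the
$X_j(k)$ with $j\le n$, and the coefficients of its logarithm are independent
complex Gaussians with variances $(1-x_n^k)/k$. A standard complex Gaussian $X$
has $\E[X^r\overline X^s]=r!\,\ind_{r=s}$, that is,
$\E[e^{uX+v\overline X}]=e^{uv}$. Hence, as formal power series,
\[
\sum_{\ell,m\ge0}\E\big[b(\ell)\overline{b(m)}\big]z^\ell w^m
=\exp\Big(\sum_{k\ge1}\frac{1-x_n^k}{k}(zw)^k\Big)
=\frac{1-x_nzw}{1-zw}=1+e^{-n}\sum_{m\ge1}(zw)^m .
\]
Thus the $b(m)$ are orthogonal, with $b(0)=1$ and $\E[|b(m)|^2]=e^{-n}$ for
$m\ge1$. The proposition follows because
$A(m)=\sum_{\ell\le m}A_n(\ell)b(m-\ell)$. \hfill\qed

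\section{Proof of Proposition \ref{Zupper}}\label{sec:Zupper}

By the triangle inequality and \eqref{second},
\[
\E\Big[\max_{|z|=1}|F_j(z)|^2\Big]^{1/2}
\le\sum_{m\ge0}x_j^{m/2}\le\frac2{1-x_j}=2e^j ,
\]
or in other words $\E[\max_\theta e^{S_j(\theta)}]\le4$. Let $D$ be the least
non-negative number such that $S_j(\theta)\le D+2\log j$ for all $\theta$ and all
$1\le j\le n$. Then
\[
\E[e^D]\le1+\sum_{j\ge1}\frac4{j^2}<8 .
\]
If $D\le a$ then each walk $S_j(\theta)$ stays below $a+2\log j$ up to time $n$.
Using \eqref{tilt} for each $\theta$ and integrating, we get
$\E[Z_n\ind_{D\le a}]\le P_n(a,2)\ll(1+a)/\sqrt n$. For $0<q<1$ it follows that
\[
\E\big[Z_ne^{-\epsilon D}\big]
=\int_0^\infty\epsilon e^{-\epsilon a}\,\E[Z_n\ind_{D\le a}]\,da
\ll\frac1{\epsilon\sqrt n}.
\]
Now $Z_n^q=(Z_ne^{-\epsilon D})^q(e^{qD})^\epsilon$, so H\"older's inequality gives
\[
\E[Z_n^q]\le\E\big[Z_ne^{-\epsilon D}\big]^q\,\E\big[e^{qD}\big]^\epsilon
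\ll(\epsilon\sqrt n)^{-q}.
\]
Together with the bound $\E[Z_n^q]\le\E[Z_n]^q=1$, which also covers $q=0$ and
$q=1$, this proves the proposition. \hfill\qed

\bigskip
\begin{center}
{\bf Part II: The lower bound}
\end{center}

\section{Reducing the lower bound to two propositions}\label{sec:lower}

\begin{proposition}\label{gauss}
Let $N\ge1$ and $Q=\frac1N\sum_{0\le m<N/2}|A(m)|^2$. Then
$\E[|A(N)|^{2q}]\ge\frac14\E[Q^q]$ for $0\le q\le1$.
\end{proposition}

\begin{proposition}\label{Zlower}
For $n\ge1$ and $0\le q\le1$ we have $\E[Z_n^q]\gg\Psi(n)$.
\end{proposition}

Suppose first that $\frac12\le q\le1$. Let $V\ge1$ be a constant to be chosen,
assume that $N\ge eV$, and put $n=\lfloor\log(N/V)\rfloor$ and
$M=\lceil N/2\rceil$. Then $1\le n\le\log N$ and $V\le Ne^{-n}\le eV$, so that
$x_n^M\le e^{-V/2}$. By \eqref{law} and \eqref{Z}, $Z_n$ has the law of
\[
e^{-n}\sum_{m\ge0}x_n^m|A(m)|^2\le eVQ+e^{-V/2}U,
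\qquad\text{where }\ U=\sum_{m\ge M}(1-x_n)x_n^{m-M}|A(m)|^2 .
\]
Consequently
\[
\E[Z_n^q]\le eV\,\E[Q^q]+e^{-V/4}\,\E[U^q].
\]
The left side is $\gg\Psi(\log N)$ by Proposition \ref{Zlower}, while
$\E[U^q]\ll\Psi(\log N)$ by \eqref{avg}. Neither implied constant depends on $V$.
Fixing $V$ large enough, we conclude that $\E[Q^q]\gg\Psi(\log N)$. This also
holds for $N<eV$, since $Q\ge1/N$. Proposition \ref{gauss} now gives the lower
bound for $\frac12\le q\le1$.

For $0\le q<\frac12$, put $R=(1+\sqrt{\log N})|A(N)|^2$. We already know that
$\E[R^{1/2}]\gg1$ and $\E[R^{3/4}]\ll1$. By H\"older's inequality
\[
\E[R^q]\ge\E[R^{1/2}]^{3-4q}\big/\,\E[R^{3/4}]^{2-4q}\gg1,
\]
which is the lower bound in the remaining range.

\section{Proof of Proposition \ref{gauss}}\label{sec:gauss}

A monomial in $A(N)$ contains at most one factor $X(k)$ with $k>N/2$. Therefore
\[
A(N)=B+\sum_{N/2<k\le N}\frac{X(k)}{\sqrt k}A(N-k),
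\]
where $B$ and the $A(N-k)$ depend only on the $X(\ell)$ with $\ell\le N/2$. Given
these variables, $A(N)$ is a complex Gaussian with mean $B$ and variance at least
$Q$, so its density is at most $1/(\pi Q)$. It thus satisfies $|A(N)|^2\ge Q/2$
with conditional probability at least $\frac12$, and the proposition follows.
\hfill\qed

\section{Reducing Proposition \ref{Zlower} to a variance bound}

The following inequality bounds the variance of an average over the circle in
terms of the walk at a single point. Informally, the $j$-th scale offers about
$e^j$ independent samples, and averaging divides its contribution by this number.

\begin{proposition}\label{var}
Let $g(\theta)=\phi(S_1(\theta),\ldots,S_n(\theta))$, where $\phi:\R^n\to\R$ is
bounded and measurable, and put $g_j(\theta)=\E_j[g(\theta)]$. Then
\[
\Var\Big(\int_0^1g(\theta)\,d\theta\Big)
\le2e\sum_{j=1}^ne^{-j}\,\E\big[g_j(0)^2\big].
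\]
\end{proposition}

\begin{proof}[Deducing Proposition \ref{Zlower} from Proposition \ref{var}]
Put $a=2a_0\sqrt n/(1+\epsilon\sqrt n)$, so that $a_0\le a\le2a_0\sqrt n$ and
$\epsilon a\le2a_0$. Take
\[
g(\theta)=\mu_n(\theta)\,
\ind\big\{S_j(\theta)\le a-4\log j\text{ for all }1\le j\le n\big\},
\qquad Y=\int_0^1g(\theta)\,d\theta .
\]
Then $0\le g\le e^{n+a}$ and $Y\le Z_n$. By \eqref{tilt} and Lemma \ref{ballot},
\begin{equation}\label{first}
\E[Y]=P_n(a,-4)\gg a/\sqrt n .
\end{equation}

Fix $1\le j\le n$ and write $u=a-S_j(0)$. Then $g_j(0)=0$ unless $u\ge4\log j$. In
that case, relax the barrier after time $j$ to the constant $a$, and apply
\eqref{tilt} to the last $n-j$ steps. This gives
\[
g_j(0)\le\mu_j(0)P_{n-j}(u,0)\ll\mu_j(0)\frac{1+u}{\sqrt{n-j+1}} .
\]
Now $e^{-j}\mu_j(0)=e^{a-u}$, and $e^{-u}(1+u)^2\ll e^{-u/2}\le j^{-2}$ for
$u\ge4\log j$. So in all cases
\[
e^{-j}g_j(0)^2\ll\frac{e^a\mu_j(0)}{j^2(n-j+1)} .
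\]
Since $\E[\mu_j(0)]=1$, Proposition \ref{var} yields
\[
\Var(Y)\ll\sum_{j=1}^n\frac{e^a}{j^2(n-j+1)}\ll\frac{e^a}n .
\]
In view of \eqref{first}, this implies $\E[Y^2]\ll e^a\,\E[Y]^2$. By H\"older's
inequality and our choice of $a$,
\[
\E[Z_n^q]\ge\E[Y^q]\ge\frac{\E[Y]^{2-q}}{\E[Y^2]^{1-q}}
\gg e^{-\epsilon a}\,\E[Y]^q\gg\Big(\frac a{\sqrt n}\Big)^q\ge\Psi(n).
\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{var}}\label{sec:var}

We use Gebelein's inequality \cite{Gebelein}. If $\xi,\xi'$ are jointly Gaussian
with correlation $\rho$, and $f(\xi)$ and $h(\xi')$ are real, square integrable
and of mean zero, then
\begin{equation}\label{geb}
\E[f(\xi)h(\xi')]\le|\rho|\;\E[f(\xi)^2]^{1/2}\,\E[h(\xi')^2]^{1/2}.
\end{equation}
To recall the usual proof, normalize $\xi,\xi'$ to have mean $0$ and variance $1$.
Comparing coefficients in $\E[e^{s\xi-s^2/2}e^{t\xi'-t^2/2}]=e^{\rho st}$ shows that
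the orthonormal Hermite polynomials satisfy
$\E[H_k(\xi)H_\ell(\xi')]=\rho^k\ind_{k=\ell}$. The Hermite expansions of $f$ and
$h$ involve only $k\ge1$, so \eqref{geb} follows by Cauchy--Schwarz.

Put $d_j(\theta)=g_j(\theta)-g_{j-1}(\theta)$. Martingale differences are
orthogonal, and therefore
\begin{equation}\label{orth}
\Var\Big(\int_0^1g(\theta)\,d\theta\Big)
=\sum_{j=1}^n\int_0^1\!\!\int_0^1\E[d_j(\theta)d_j(\theta')]\,d\theta\,d\theta' .
\end{equation}
The scales are independent, so $g_j(\theta)$ is obtained from $g(\theta)$ by
integrating out the last $n-j$ steps of the walk. It is thus a function of
$S_1(\theta),\ldots,S_j(\theta)$, and this function does not depend on $\theta$.
In particular $\E[d_j(\theta)^2]=\E[d_j(0)^2]\le\E[g_j(0)^2]$.

Once the first $j-1$ scales are fixed, $d_j(\theta)$ is a mean zero function of
the single Gaussian $\operatorname{Re}G_j(e^{2\pi i\theta})$. The Gaussians
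attached to $\theta$ and $\theta'$ have correlation $\rho_j(\theta-\theta')$,
where
\[
\rho_j(\theta)=\sum_{k\ge1}\frac{x_j^k-x_{j-1}^k}{k}\cos(2\pi k\theta)
=\int_{x_{j-1}}^{x_j}\sum_{k\ge1}x^{k-1}\cos(2\pi k\theta)\,dx .
\]
Applying \eqref{geb} conditionally, and then Cauchy--Schwarz, we obtain
\begin{equation}\label{cov}
\E[d_j(\theta)d_j(\theta')]\le|\rho_j(\theta-\theta')|\;\E[g_j(0)^2].
\end{equation}
Finally, the Poisson kernel $1+2\sum_{k\ge1}x^k\cos(2\pi k\theta)$ is at least
$(1-x)/(1+x)\ge1-2x$. The integrand in the formula for $\rho_j$ is therefore at
least $-1$, and $\rho_j\ge-(x_j-x_{j-1})\ge-e^{1-j}$. As $\rho_j$ has mean zero,
\[
\int_0^1|\rho_j(\theta)|\,d\theta
=2\int_0^1\max(-\rho_j(\theta),0)\,d\theta\le2e^{1-j}.
\]
Combined with \eqref{orth} and \eqref{cov}, this proves the proposition, and with
it Theorem \ref{main}. \hfill\qed

\end{document}
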